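\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
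\newcommand{\cH}{\mathcal H}
\newcommand{\bg}{\mathbf g}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hess}{\operatorname{Hess}_{\HH}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ch}{ch}

\title{\textsc{Ricci-flat string algebroids with holonomy $\Sp(k)$\\ and their moduli}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the hyper-Hull--Strominger system, which produces Ricci-flat string algebroids with structure group $\Sp(k)$, over every compact hyperk\"ahler manifold. For a given instanton, the vanishing of one characteristic class is necessary and sufficient, and a closed formula gives all the solutions. We obtain compact simply connected solutions with non-zero torsion and holonomy exactly $\Sp(k)$, for every $k\geq2$. We also obtain exact solutions of the Hull--Strominger system for all polystable bundles satisfying the anomaly condition on holomorphic symplectic K\"ahler manifolds. For a natural class of unobstructed bundles, we prove that the $L^2$ metric on the moduli space is quaternionic K\"ahler, with reduced scalar curvature $-1/k$.
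\end{abstract}

\tableofcontents

\phantomsection
\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

A supersymmetric heterotic background carries a metric connection $\nabla^+$ with skew-symmetric torsion $H$ and special holonomy, together with an instanton $\theta$. The two are coupled by the Bianchi identity $dH=\la F_\theta\wedge F_\theta\ra_\fk$ \cite{Hull,Str}. Da Silva, S\'a Earp and Vieira \cite{SSV} gave a uniform proof that such data define a generalized Ricci-flat metric on a string algebroid, for each of the Ricci-flat groups $\SU(m)$, $\mathrm G_2$, $\mathrm{Spin}(7)$ and $\Sp(k)$ in Berger's list.

Compact solutions with torsion have been studied extensively for the first three groups. For $\Sp(k)$ with $k\ge2$, the equations are called the \emph{hyper-Hull--Strominger system} in \cite{SSV}, and the only example given there is torsion-free. This system is overdetermined. The perturbative method of Andreas--Garcia-Fernandez \cite{AG} and Collins--Picard--Yau \cite{CPY}, which introduces torsion on a Calabi--Yau manifold, keeps track of a single complex structure and says nothing about the other two.

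We solve the system over all compact hyperk\"ahler manifolds, show that the full group $\Sp(k)$ occurs as the holonomy of solutions with torsion, and determine the geometry of the moduli space in the unobstructed case.

\paragraph*{Existence and uniqueness}
A \emph{solution} consists of a hyperk\"ahler metric with torsion (an HKT metric) with exact Lee form, and an $\Sp(k)$-instanton, subject to the Bianchi identity; see Definition~\ref{def:solution}. Write $d_\alpha$ for the operator $d^c$ of the complex structure $J_\alpha$. On a hyperk\"ahler manifold, set
\[
\Hess\varphi=\nabla^2\varphi+\sum_{\alpha=1}^3\nabla^2\varphi(J_\alpha\cdot,J_\alpha\cdot).
\]

\begin{theoremA}[\S\ref{subsec:existence}]\label{thm:A}
Let $(M^{4k},g_0,J_1,J_2,J_3)$ be a compact hyperk\"ahler manifold, and let $\theta$ be an $\Sp(k)$-instanton on a principal $K$-bundle. There is a solution with this hypercomplex structure and this connection if and only if
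\[
[\la F_\theta\wedge F_\theta\ra_\fk]=0\in H^4(M,\R).
\]
In that case, the solutions are precisely the positive definite tensors
\[
g=g'+\Hess\varphi,\qquad
\varphi=-\Delta^{-4}d_3^*d_2^*d_1^*d^*\la F_\theta\wedge F_\theta\ra_\fk,
\]
where $g'$ is a hyperk\"ahler metric for $(J_1,J_2,J_3)$. In particular, $tg_0+\Hess\varphi$ is a solution for all large $t$. The torsion is $H=-d_1d_2d_3\varphi$. If $e^{2u}=\vol_g/\vol_{g'}$, then $e^{-u}\omega_\alpha^{2k-1}$ is closed and cohomologous to $(\omega'_\alpha)^{2k-1}$.
\end{theoremA}

The proof is short, because the Bianchi identity becomes linear in the metric once the hypercomplex structure is fixed. For $k=1$, the formula reduces to Strominger's conformal rescaling of a K3 metric \cite{Str}. The closest work in higher dimensions is that of Howe--Papadopoulos \cite{HP1} on the cancellation of anomalies in $(4,0)$ sigma models by local corrections to the metric. Linear superposition of HKT metrics was used for intersecting five-branes in \cite{PT}. We rely on the HKT potentials of Grantcharov--Poon \cite{GP} and Banos--Swann \cite{BS}, and on Verbitsky's Hodge theory \cite{Ver}.

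\paragraph*{Quaternionic K\"ahler moduli}
Supergravity predicts that the moduli of the metric, the $B$-field and the instanton on a K3 surface together form a quaternionic K\"ahler manifold \cite{BW}. In the absence of bundles it is the symmetric space described in \cite{AM}; see \cite{ALPV} for the problem of including them. For the Hull--Strominger system, Garcia-Fernandez, Rubio and Tipler \cite{GRT} constructed a pseudo-K\"ahler moduli metric under a non-degeneracy assumption. We prove a quaternionic statement in all dimensions $4k\geq8$. Recall that the discriminant of a bundle $\cE$ of rank $r$ is $\Delta(\cE)=2rc_2-(r-1)c_1^2$.

\begin{theoremA}[\S\ref{subsec:moduli}]\label{thm:B}
Let $M^{4k}$ be a compact hyperk\"ahler manifold with holonomy $\Sp(k)$ and $b_3=0$. Let $\cE_1,\dots,\cE_l$ be slope-stable bundles on $(M,J_1)$, of ranks $r_j$, with smooth deformation spaces and with $\Delta(\cE_j)\in\R\,c_2(M)$. Give $K=\prod_j\PU(r_j)$ a pairing $\sum_j\lambda_j\tr$, where $\lambda_j\neq0$ and $\sum_j\lambda_j\Delta(\cE_j)/r_j=0$. Put
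\[
n=b_2(M)-2+\tfrac12\sum_jh^1(\End_0\cE_j).
\]
Then the solutions of Theorem~\ref{thm:A} belong to a smooth family $B$ of solutions, of dimension $4n$, on a fixed string algebroid. On a dense open subset of $B$, containing the solutions with $t$ sufficiently large, the following hold.
\begin{enumerate}
\item The tangent space of $B$ is the space of first-order deformations modulo symmetries. This remains true if one allows all deformations as a solution of the ordinary Hull--Strominger system.
\item The $L^2$ metric $\bg$ is non-degenerate and quaternionic K\"ahler, possibly indefinite, and
\[
\Ric^{\bg}=-\frac{n+2}{k}\,\bg .
\]
\end{enumerate}
For large $t$, the metric $\bg$ has exactly $2\sum_{\lambda_j<0}h^1(\End_0\cE_j)$ negative directions.
\end{theoremA}

The \emph{symmetries} are the flows of sections of the algebroid and the constant rotations of $(J_1,J_2,J_3)$. The main step identifies the tangent space with the harmonic 1-forms of the \emph{coupled instanton} of \cite{GG,SGLS,SSV}. We then exhibit the three fundamental 2-forms as the curvature of an explicit $\Sp(1)$-connection. The view of the supersymmetry equations as moment maps, which underlies this connection, comes from \cite{AW,GRT}.

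\paragraph*{Applications}
Yau's conjecture asks for a solution of the Hull--Strominger system whenever a polystable bundle satisfies the anomaly condition. We use the formulation of \cite{GG}, in which the connection on the holomorphic tangent bundle is also Hermitian Yang--Mills. On a holomorphic symplectic manifold, the anomaly condition forces the gauge field to be an $\Sp(k)$-instanton, so Theorem~\ref{thm:A} applies.

\begin{theoremA}[\S\ref{subsec:HS}]\label{thm:C}
Let $M$ be a compact K\"ahler manifold of complex dimension $2k$ with a holomorphic symplectic form, and let $\Psi$ be a holomorphic volume form. Let $V$ be a holomorphic bundle which is polystable for a K\"ahler class $\kappa$, with $c_1(V)=0$ and $c_2(V)=c_2(M)$ in real cohomology. For every $\alpha'\in\R$, there is an HKT metric $\omega$ and there are $\omega$-Hermitian Yang--Mills connections $A$ on $V$ and $\nabla$ on $T^{1,0}M$ such that
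\[
d\big(\|\Psi\|_\omega\,\omega^{2k-1}\big)=0,\qquad
dd^c\omega=\tfrac{\alpha'}4\big(\tr R_\nabla\wedge R_\nabla-\tr F_A\wedge F_A\big).
\]
The class of $\|\Psi\|_\omega\,\omega^{2k-1}$ is a positive multiple of $\kappa^{2k-1}$.
\end{theoremA}

The torsion in Theorem~\ref{thm:A} vanishes exactly when the 4-form $\la F_\theta\wedge F_\theta\ra_\fk$ vanishes. Since neither the metric nor the instanton is explicit, excluding this takes an argument. We use a degenerating family of Nahm transforms.

\begin{theoremA}[\S\ref{subsec:nahm}]\label{thm:D}
For every $k\geq2$, there is a solution on a compact simply connected $4k$-manifold, with compact gauge group, such that $dH\neq0$ and $\Hol(\nabla^+)=\Sp(k)$.
\end{theoremA}

To our knowledge, these are the first compact solutions with torsion and full holonomy $\Sp(k)$, for any $k\geq2$.

\bigskip
Section~\ref{sec:theory} contains the general theory, with the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:examples} proves Theorems~\ref{thm:C} and~\ref{thm:D}, and gives further examples, including non-K\"ahler ones.

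\paragraph*{Notation and conventions}
\begin{itemize}
\item $M$ is compact and connected, of dimension $4k$ with $k\geq2$. A hypercomplex structure is a triple of integrable complex structures with $J_1J_2=J_3=-J_2J_1$. We put $J_0=1$ and $\omega_\alpha=g(J_\alpha\cdot,\cdot)$. The indices $(\alpha,\beta,\gamma)$ are a cyclic permutation of $(1,2,3)$.
\item A unit quaternion $L$ acts on forms by $L\eta=\eta(L^{-1}\cdot,\dots,L^{-1}\cdot)$. \emph{Invariant} means fixed by this action. The invariant 2-forms make up the bundle $\fsp(k)$, and $\eta^\perp$ is the component of a 2-form $\eta$ orthogonal to it. A connection is an \emph{instanton} if its curvature is invariant. These notions do not depend on the hyper-Hermitian metric.
\item The Lie algebra $\fk$ of $K$ carries a non-degenerate invariant pairing $\la\cdot,\cdot\ra_\fk$ of any signature. The symbol $\tr$ denotes the matrix trace form, which is negative definite on $\mathfrak u(r)$.
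\end{itemize}

\section{String algebroids over hyperk\"ahler manifolds}\label{sec:theory}

In \S\ref{subsec:HKT} we describe all HKT metrics on a compact hyperk\"ahler manifold, and in \S\ref{subsec:existence} we solve the Bianchi identity. We linearise the equations in \S\ref{subsec:variations}, in the language of generalized geometry, and study the moduli space in \S\ref{subsec:moduli}.

\subsection{HKT tensors}\label{subsec:HKT}

Let $(M,g_0,J_\alpha)$ be hyperk\"ahler. Put $d_0=d$ and $d_\alpha=J_\alpha dJ_\alpha^{-1}$. The K\"ahler identities, conjugated by unit quaternions, give
\begin{equation}\label{eq:clifford}
d_ad_b+d_bd_a=0,\qquad d_ad_b^*+d_b^*d_a=\delta_{ab}\Delta,\qquad 0\leq a,b\leq3,
\end{equation}
and $\Delta$ commutes with all these operators. We record a consequence which is familiar from Verbitsky's theory, cf.~\cite{Ver}.

\begin{lemma}\label{lem:ddc}
Let $\eta$ be a form orthogonal to the harmonic forms, with $d_a\eta=0$ for $a=0,\dots,3$. Then
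\[
\eta=dd_1d_2d_3\,\Delta^{-4}d_3^*d_2^*d_1^*d^*\eta .
\]
This applies to every exact invariant form. If $\deg\eta<4$, then $\eta=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:clifford}, the form $d_2^*d_1^*d^*\eta$ is $d_3$-closed, so $d_3d_3^*$ acts on it as $\Delta$. Repeating this with $d_2$, $d_1$ and $d$ gives $dd_1d_2d_3d_3^*d_2^*d_1^*d^*\eta=\Delta^4\eta$. A closed invariant form satisfies $d_\alpha\eta=J_\alpha d\eta=0$.
\end{proof}

\begin{definition}
An \emph{HKT tensor} is a symmetric 2-tensor $\chi$, Hermitian for each $J_\alpha$, whose 2-forms $\chi_\alpha=\chi(J_\alpha\cdot,\cdot)$ satisfy
\[
d_1\chi_1=d_2\chi_2=d_3\chi_3=:-H_\chi .
\]
\end{definition}

A positive definite HKT tensor $g$ is an HKT metric \cite{HP2}. Its connection $\nabla^+=\nabla^g+\frac12g^{-1}H_g$ preserves every $J_\alpha$. By \cite[Proposition~2]{GP}, a hyper-Hermitian metric is HKT if and only if, for one value of $\alpha$, the form $\omega_\beta+i\omega_\gamma$ is $\partial$-closed with respect to $J_\alpha$. Both conditions are linear. Adding a large multiple of $g_0$ therefore extends this criterion to tensors of any signature.

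\begin{lemma}\label{lem:potential}
The HKT tensors on $M$ are the tensors $\chi=\chi'+\Hess\varphi$, where $\chi'$ is parallel and Hermitian for each $J_\alpha$. The function $\varphi$ is unique up to a constant, and $H_\chi=-d_1d_2d_3\varphi$. If $dH_\chi=0$, then $\chi$ is parallel. If $\chi$ is positive definite, then so is $\chi'$.
\end{lemma}

\begin{proof}
The 2-form associated by $J_\alpha$ with $\nabla^2\varphi+\nabla^2\varphi(J_\alpha\cdot,J_\alpha\cdot)$ is $dd_\alpha\varphi$. Since $J_\beta dd_\alpha\varphi=-d_\beta d_\gamma\varphi$, we find
\begin{equation}\label{eq:hess}
(\Hess\varphi)_\alpha=(1-J_\beta)dd_\alpha\varphi=(dd_\alpha+d_\beta d_\gamma)\varphi=2(dd_\alpha\varphi)^\perp .
\end{equation}
Applying $d_\alpha$ shows that $\Hess\varphi$ is an HKT tensor, with torsion $-d_1d_2d_3\varphi$.

Suppose that $\chi$ is an HKT tensor with $dH_\chi=0$. The 3-form $H_\chi$ is $d_\alpha$-exact for each $\alpha$, so it vanishes by Lemma~\ref{lem:ddc}. Hence the $\chi_\alpha$ are closed, and $\chi_2+i\chi_3$ is a holomorphic 2-form. By Bochner's theorem it is parallel, and so is $\chi$.

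For a general HKT tensor, $dH_\chi=-dd_\alpha\chi_\alpha$ has type $(2,2)$ for each $J_\alpha$, and is therefore invariant. Lemma~\ref{lem:ddc} gives $dH_\chi=-dd_1d_2d_3\varphi$ for some function $\varphi$. By the previous paragraph, $\chi'=\chi-\Hess\varphi$ is parallel. If $\Hess\varphi$ is itself parallel, then $\Delta\varphi$ is constant, so $\varphi$ is constant. Finally, $\Hess\varphi\leq0$ at a maximum of $\varphi$, so $\chi'\geq\chi$ at that point.
\end{proof}

\subsection{The heterotic Bianchi identity}\label{subsec:existence}

Given a hyper-Hermitian metric $g$ and a positive volume form $\mu=e^{-u}\vol_g$, set
\[
\iota_\alpha=\frac{e^{-u}\,\omega_\alpha^{2k-1}}{(2k-1)!},
\qquad\text{so that}\qquad
\eta\wedge\iota_\alpha=\la\eta,\omega_\alpha\ra\,\mu\quad\text{for }\eta\in\Omega^2(M).
\]

\begin{definition}\label{def:solution}
A \emph{solution of the hyper-Hull--Strominger system} consists of a hypercomplex structure, an HKT metric $g$, an instanton $\theta$ and a positive volume form $\mu$, such that
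\[
dH_g=\la F_\theta\wedge F_\theta\ra_\fk,\qquad d\iota_\alpha=0\quad(\alpha=1,2,3).
\]
\end{definition}

The last equations say that the Lee form is $du$, and they determine $\mu$ up to a constant factor. By \cite[Theorem~D]{SSV}, a solution defines a string algebroid with $\mathrm{GRic}^+=0$. Since the Lee form is closed, $\mathrm{GRic}^-$ vanishes too. Invariant 2-forms are primitive and of type $(1,1)$, so a solution also solves the ordinary Hull--Strominger system for each $J_\alpha$ in the cases below, where a holomorphic volume form is present.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The Bianchi identity forces $\la F_\theta\wedge F_\theta\ra_\fk$ to be exact. Conversely, suppose that this invariant form is exact. By Lemma~\ref{lem:ddc}, it equals $-dd_1d_2d_3\varphi$, with $\varphi$ as in the statement. An HKT metric $g$ then satisfies the Bianchi identity if and only if the HKT tensor $g'=g-\Hess\varphi$ has closed torsion. By Lemma~\ref{lem:potential}, this means that $g'$ is parallel. It is then positive definite, hence hyperk\"ahler.

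It remains to prove the assertion about $u$, which gives $d\iota_\alpha=0$. Work with $J_1$, and put $\Omega=\omega_2+i\omega_3$ and $\Omega'=\omega'_2+i\omega_3'$. Diagonalising the two quaternionic Hermitian forms simultaneously shows that $\Omega^k=e^u\,\Omega'^k$. Since $\omega_2=\frac12(\Omega+\overline\Omega)$ and $\Omega^{k+1}=0$, there is a constant $c$, depending only on $k$, such that
\[
e^{-u}\omega_2^{2k-1}-(\omega'_2)^{2k-1}
=c\operatorname{Re}\Big(\big(\Omega^{k-1}-\Omega'^{\,k-1}\big)\wedge\overline{\Omega'}^{\,k}\Big).
\]
By \eqref{eq:hess}, $\Omega-\Omega'=(d+id_1)(d_2+id_3)\varphi=2\partial(d_2+id_3)\varphi$, and $(d_2+id_3)\varphi$ has type $(1,0)$. Hence $\Omega^{k-1}-\Omega'^{\,k-1}=\partial\tau$ for a $(2k-3,0)$-form $\tau$. As $\overline{\Omega'}^{\,k}$ is closed and of type $(0,2k)$, the right-hand side above equals $c\operatorname{Re}d\big(\tau\wedge\overline{\Omega'}^{\,k}\big)$. The other two cases follow by cyclic permutation.
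\end{proof}

\begin{proposition}\label{prop:holonomy}
If $\Hol(g_0)=\Sp(k)$, then the solution $g_t=tg_0+\Hess\varphi$ has $\Hol(\nabla^+)=\Sp(k)$ for all large $t$.
\end{proposition}

\begin{proof}
The connection $\nabla^+$ is unchanged by rescaling the metric, and $g_t/t\to g_0$ smoothly. Thus $\nabla^+\to\nabla^{g_0}$. By the Ambrose--Singer theorem, finitely many curvature endomorphisms of $\nabla^{g_0}$, transported along fixed paths, span $\fsp(k)$. The corresponding endomorphisms of $\nabla^+$ lie in $\fsp(k)$, and they still span it for large $t$.
\end{proof}

\begin{remark}
For an invariant 2-form $\eta$ one has $\eta^2\wedge\omega_\alpha^{2k-2}=-(2k-2)!\,|\eta|^2\vol$. Integrating this for $g_0$ shows that a non-flat $\theta$ in Theorem~\ref{thm:A} requires an indefinite pairing, as in the Hull--Strominger system.
\end{remark}

Our source of instantons is the following case of a theorem of Verbitsky \cite{Ver}.

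\begin{lemma}\label{lem:instanton}
Let $F$ be the curvature of a $\mathrm U(r)$- or $\PU(r)$-connection on a hyperk\"ahler manifold $M$. If $F$ is primitive of type $(1,1)$ for $J_1$, and $[\tr F\wedge F]\in\R\,c_2(M)$, then $F$ is invariant.
\end{lemma}

\begin{proof}
The component $F^\perp$ has type $(2,0)+(0,2)$ for $J_2$. By the Hodge--Riemann relations, the integral of $\tr F\wedge F\wedge(\omega_2^{2k-2}-\omega_1^{2k-2})$ is a non-zero multiple of $\|F^\perp\|^2_{L^2}$. The same integral vanishes for the class $c_2(M)$, since the Levi-Civita connection is an instanton.
\end{proof}

\subsection{First variations in generalized geometry}\label{subsec:variations}

\paragraph{String algebroids}
We recall what we need from \cite[\S1.3]{SSV} and \cite[\S2]{SGLS}. A solution $(H,\theta)$ of the Bianchi identity on a principal bundle $P$ defines a string algebroid $E=TM\oplus\ad P\oplus T^*M$. Its anchor $\pi$ preserves brackets, and
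\begin{equation}\label{eq:axioms}
\pi(a)\la b,c\ra=\la[a,b],c\ra+\la b,[a,c]\ra,\qquad
\la[a,b]+[b,a],c\ra=\pi(c)\la a,b\ra,\qquad [df,\cdot]=0 .
\end{equation}
A metric $g$ gives the orthogonal decomposition of $E$ into
\[
V_+=\{X+gX\}\cong TM,\qquad V_-=\{X+r-gX\}\cong TM\oplus\ad P .
\]
The pairing restricts to $g$ on $V_+$ and to $-g+\la\cdot,\cdot\ra_\fk$ on $V_-$. We write $x,y,z$ for sections of $V_+$, and $X,Y,Z$ for their anchors. For $v\in\Gamma(V_-)$, put $D^+_vx=[v,x]_+$ and $D_Xv=[x,v]_-$. Then $D$ is a connection on $V_-$ which preserves the pairing, namely
\begin{equation}\label{eq:D}
D_X=\begin{bmatrix}\nabla^-_X&-\la i_XF_\theta,\cdot\ra_\fk^\sharp\\ -i_XF_\theta&\nabla^\theta_X\end{bmatrix},
\qquad\nabla^-=\nabla^g-\tfrac12g^{-1}H .
\end{equation}
For a solution, $D^+$ commutes with each $J_\alpha$; this is the gravitino equation. Moreover $D$ is an instanton; this is the coupled instanton equation \cite[\S1.4]{SSV}.

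Let $\theta'$ be another connection, with Chern--Simons form $\mathrm{CS}(\theta,\theta')$. For $b\in\Omega^2(M)$, the algebroid of the pair $(H+\mathrm{CS}(\theta,\theta')+db,\theta')$ is identified with $E$. In this way the generalized metrics $V_+\subset E$ correspond bijectively to triples $(g,b,\theta')$ \cite[Remark~2.6]{SGLS}. We can thus consider families of solutions $(V_+,J_\alpha,\mu)$ on a fixed algebroid $E$. From now on we normalise $\int_M\mu=1$.

\paragraph{Variations and symmetries}
Along a family of solutions, choose local $\Sp(k)$-frames $e_i$ of $V_+$. Write their derivatives in the parameter as
\[
\delta e_i=s(e_i)+h(e_i),\qquad\delta\mu=\nu\mu .
\]
Here $h\in\Omega^1(M,V_-)$, the function $\nu$ has mean zero, and $s$ is skew-symmetric. We regard $s$ as the 2-form $\la s\,\cdot,\cdot\ra$. It is well defined modulo $\fsp(k)$, and its $\fsp(k)$-component can be removed by changing the frames. We call $(h,s,\nu)$ a \emph{variation}. All the conditions derived below are linear, and we use the same word for linear combinations of variations.

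A constant rotation of the triple $(J_\alpha)$ has $h=0$, $\nu=0$ and $s=\sum c_\alpha\omega_\alpha$, with constant $c_\alpha$. A section $a\in\Gamma(E)$ generates automorphisms of $E$, and hence a variation $(h_a,s_a,\nu_a)$ with $\delta e_i=[a,e_i]$.

\begin{lemma}\label{lem:symmetries}
Let $\xi\in\Gamma(V_+)$ and $\sigma\in\Gamma(V_-)$, and let $\xi^\flat\in\Omega^1(M)$ be the dual of $\xi$. Then
\[
s_\sigma^\perp=0,\qquad s_\xi^\perp=-(d\xi^\flat)^\perp,\qquad
h_\sigma=-D\sigma,\qquad\la h_\xi(x),v\ra=\la D^+_v\xi,x\ra .
\]
Consequently, for every $a\in\Gamma(E)$,
\begin{equation}\label{eq:moment}
\int_M\la s_a,\omega_\alpha\ra\,\mu=0 .
\end{equation}
\end{lemma}

\begin{proof}
The formulae for $h_\sigma$ and $h_\xi$ follow from \eqref{eq:axioms}. Let $x,y$ belong to an $\Sp(k)$-frame, and let $v\in\Gamma(V_-)$. By the gravitino equation,
\begin{equation}\label{eq:gravitino}
(x,y)\longmapsto\la[x,y],v\ra=\la[v,x],y\ra\quad\text{lies in }\fsp(k).
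\end{equation}
This gives $s_\sigma^\perp=0$. Using \eqref{eq:axioms} again,
\[
\la[\xi,x],y\ra=-X\la\xi,y\ra+Y\la\xi,x\ra+\la\xi,[x,y]\ra
=-d\xi^\flat(X,Y)-\xi^\flat\big(\pi[x,y]_-\big),
\]
and the last term lies in $\fsp(k)$ by \eqref{eq:gravitino}. Finally, \eqref{eq:moment} is the identity $\int_M d\xi^\flat\wedge\iota_\alpha=0$.
\end{proof}

Let $D^*$ be the formal adjoint of $D$ with respect to $g$, $\mu$ and the pairing of $V_-$. The operator $D^*D$ is of Laplace type, so it has index zero. It need not be non-negative, as the pairing is indefinite.

\begin{lemma}\label{lem:linear}
With respect to each $J_\alpha$, a variation satisfies $(ds)^{0,3}=0$. If $s=0$, then $(d^Dh)^{0,2}=0$, and for every $a\in\Gamma(E)$,
\begin{equation}\label{eq:linear}
\int_M\Big(\nu\la s_a,\omega_\alpha\ra+\sum_i\la h_a(e_i),h(J_\alpha e_i)\ra\Big)\mu=0 .
\end{equation}
If $s=0$ and $D^*h=0$, then $\nu=0$.
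\end{lemma}

\begin{proof}
Let $\ell=V_+^{0,1}$. This isotropic subbundle is closed under the bracket, by \eqref{eq:gravitino} and the integrability of $J_\alpha$. Thus $\la[x,y],c\ra=0$ along the family, for $x,y\in\Gamma(\ell)$ and $c\in\Gamma(\ell\oplus V_-\otimes\C)$. Take $x,y,z\in\Gamma(\ell)$ with constant coefficients in the frame, and differentiate this identity with $c=z$. By \eqref{eq:axioms},
\[
\begin{aligned}
0={}&Xs(y,z)-Ys(x,z)+Zs(x,y)\\
&+s(x,[y,z])-s(y,[x,z])+s(z,[x,y])=ds(X,Y,Z).
\end{aligned}
\]
If $s=0$, differentiating with $c=v\in\Gamma(V_-)$ gives
\[
0=\la D_X(hy)-D_Y(hx)-h[x,y],v\ra=\la d^Dh(X,Y),v\ra .
\]
Next, \eqref{eq:moment} reads $\int_M\frac12\sum_{i,j}(\omega_\alpha)_{ij}\la[a,e_i],e_j\ra\,\mu=0$. Differentiating it with $a$ fixed, and using $\la[a,he_i],e_j\ra=-\la he_i,[a,e_j]\ra$, we obtain \eqref{eq:linear}.

For the last assertion, write $2d\nu=\xi+\sigma$, with $\xi\in\Gamma(V_+)$ and $\sigma\in\Gamma(V_-)$. Then $\xi^\flat=d\nu$. Since $[d\nu,\cdot]=0$, we have $h_\xi=D\sigma$. Take $a=J_\alpha\xi$. As $D^+$ commutes with $J_\alpha$, we get $h_a=D\sigma\circ J_\alpha^{-1}$. The second term of \eqref{eq:linear} therefore integrates to $-\int_M\la D\sigma,h\ra\mu=0$. What remains is
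\[
0=-\int_M\nu\,dd_\alpha\nu\wedge\iota_\alpha=\int_M|d\nu|^2\mu .
\]
So $\nu$ is constant, and it has mean zero.
\end{proof}

\begin{remark}\label{rem:HS}
A solution of the ordinary Hull--Strominger system satisfies the gravitino equation for the $\SU(2k)$-structure $(\omega,\Psi/\|\Psi\|_\omega)$ \cite{Str}. It also satisfies $d\iota=0$, with $\mu$ proportional to $\|\Psi\|_\omega\vol_g$. Lemmas~\ref{lem:symmetries} and~\ref{lem:linear} therefore hold for families of such solutions, with the same proofs. One uses the single complex structure $J_1$, and replaces $\fsp(k)$ by $\mathfrak{su}(2k)$.
\end{remark}

\subsection{The quaternionic K\"ahler metric}\label{subsec:moduli}

Throughout this subsection we assume the hypotheses of Theorem~\ref{thm:B}. Then $M$ is simply connected, has no holomorphic vector fields, and satisfies $h^{0,2}=1$ and $h^1(T)=h^1(T^*)=b_2-2$ \cite{Bea}. Orthogonality in $H^2(M,\R)$ refers to the Beauville--Bogomolov form $q$.

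\paragraph{The family of solutions}
Let $m$ range over a small ball in the product of the deformation spaces of the $\cE_j$. Stable bundles are simple, so their Hermitian--Einstein connections depend smoothly on $m$, by the implicit function theorem. The induced $K$-connections are instantons by Lemma~\ref{lem:instanton}.

Let $W\subset H^2(M,\R)$ be the span of the three K\"ahler classes. For small $p=(p_1,p_2,p_3)\in(W^\perp)^3$, we make three successive moves. In move number $\alpha$, we keep $J_\alpha$, the form $\omega_\beta+i\omega_\gamma$ and the $J_\alpha$-holomorphic projective bundles. We add to $[\omega_\alpha]$ the component of $p_\alpha$ orthogonal to the three current classes, and rescale so as to preserve $q([\omega_\alpha])$. We then take the Ricci-flat K\"ahler metric and the Hermitian--Einstein connections in the new class. This gives a hyperk\"ahler triple and, by Lemma~\ref{lem:instanton}, an instanton, so the next move can be made.

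We obtain smooth families $g_p$ of hyperk\"ahler structures and $\theta_{p,m}$ of instantons. After shrinking the parameter domain, we have:
\begin{itemize}
\item[(a)] the map sending $p$ to the span of the K\"ahler classes of $g_p$ is an immersion;
\item[(b)] $\partial\theta_{p,m}/\partial m$ is injective modulo the image of $d^\theta$, and $\ad P$ has no non-zero parallel section;
\item[(c)] $h^1(\ad P\otimes\C)\leq\sum_jh^1(\End_0\cE_j)$ for each $J_\alpha$.
\end{itemize}
Indeed, these conditions are open, and they hold at the origin. For (c) we use that the cohomology of a unitary instanton bundle has the same dimension for every $J_\alpha$ \cite{Ver}.

Theorem~\ref{thm:A} provides the solutions $g=tg_p+\Hess\varphi_{p,m}$, for $t$ in a half-line on which this tensor is positive. Their torsion $H_{p,m}$ does not depend on $t$. Let $E$ be the algebroid of $(H_{0,0},\theta_{0,0})$. Since $b_3=0$, we can choose 2-forms $b_{p,m}$ smoothly so that
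\[
H_{p,m}=H_{0,0}+\mathrm{CS}(\theta_{0,0},\theta_{p,m})+db_{p,m}.
\]
Let $b$ range over a fixed space of closed forms representing $H^2(M,\R)$. The triples $(g,b_{p,m}+b,\theta_{p,m})$ define a family of solutions on $E$. Its parameter space $B=\{(p,m,t,b)\}$ has dimension
\[
3(b_2-3)+2\sum_jh^1(\End_0\cE_j)+1+b_2=4n .
\]

Call a point of $B$ \emph{regular} if $D^*D$ is invertible. Rescale the summand $\ad P\subset V_-$ by $\sqrt t$. The off-diagonal entries of \eqref{eq:D} then become $O(t^{-1/2})$, and as $t\to\infty$ we have
\begin{equation}\label{eq:limit}
g/t\to g_p,\qquad D\to\nabla^{g_p}\oplus\nabla^\theta,\qquad
t^{-1}\la\cdot,\cdot\ra|_{V_-}\to-g_p+\la\cdot,\cdot\ra_\fk .
\end{equation}
The form $\mu$ converges to the normalised volume form of $g_p$. The limiting connection has no parallel sections, so its Laplacian is invertible. Hence points with large $t$ are regular.

\paragraph{Harmonic representatives}
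At a point of $B$, define
\[
\cH=\{h\in\Omega^1(M,V_-):\ (d^Dh)^\perp=0,\ D^*h=0\},\qquad
\bg(h,h')=-\int_M\sum_i\la h(e_i),h'(e_i)\ra\,\mu .
\]
The operator defining $\cH$ has injective symbol, because no non-zero decomposable real 2-form is invariant. So $\cH$ is finite-dimensional.

\begin{lemma}\label{lem:harmonic}
At a regular point, every variation differs by the variation of a section of $E$ from a unique variation of the form
\[
\Big(h,\ \sum_\alpha c_\alpha\omega_\alpha,\ 0\Big),\qquad h\in\cH,\quad c_\alpha\in\R .
\]
\end{lemma}

\begin{proof}
Take $s=s^\perp$, and let $\omega^p_\alpha$ be the K\"ahler forms of $g_p$. By Lemma~\ref{lem:linear}, $s^{0,2}$ is $\bar\partial$-closed for $J_1$. Since $h^{0,2}=1$, we may subtract a form $(d\xi^\flat)^\perp$ and a constant combination of $\omega_2^p$ and $\omega_3^p$, so that the remainder has type $(1,1)$ for $J_1$. Having no invariant part, the remainder equals $\chi_1$ for a symmetric tensor $\chi$ which is Hermitian for each $J_\alpha$.

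The $(2,0)$-part of $\chi_1$ for $J_2$ is $\frac1{2i}(\chi_3+i\chi_1)$. It is $\partial$-closed, since the same is true for $s$ and for the forms we subtracted. Thus $\chi$ is an HKT tensor. Lemma~\ref{lem:potential} and \eqref{eq:hess} give $\chi_1=c\,\omega_1^p+2(dd_1f)^\perp$. They also give $\omega_\alpha=t\omega_\alpha^p+2(dd_\alpha\varphi)^\perp$. Altogether, $s$ is a constant combination of the $\omega_\alpha$ plus the $\perp$-part of an exact form.

By Lemma~\ref{lem:symmetries}, a section of $V_+$ removes the exact part. Since $D^*D$ is invertible, a section of $V_-$ then achieves $D^*h=0$, without changing $s$. Applying Lemma~\ref{lem:linear} to the variation minus its constant rotation, we get $h\in\cH$ and $\nu=0$.

For uniqueness, suppose that the variation of $a=\xi+\sigma$ has the stated form. Then $c_\alpha=0$ by \eqref{eq:moment}, so $d\xi^\flat$ is invariant. Integrating $(d\xi^\flat)^2\wedge(\omega_1^p)^{2k-2}$ gives $d\xi^\flat=0$, whence $\xi^\flat=df$. Subtracting $2df$, which acts trivially, we may assume that $a\in\Gamma(V_-)$. Then $D^*Da=0$, so $a=0$.
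\end{proof}

\begin{lemma}\label{lem:injective}
At a regular point, the resulting map $TB\to\cH$ is injective.
\end{lemma}

\begin{proof}
A tangent vector in the kernel gives the variation of a section $a=X+r+\eta$ plus a constant rotation. After undoing the flow of $X$ and the rotation, the $J_\alpha$ are stationary to first order. The derivative of each holomorphic symplectic form is then a closed $(2,0)$-form, hence a multiple of that form. So the span of the K\"ahler classes is stationary, and $\delta p=0$ by (a).

The hypercomplex structure depends only on $p$. It follows that $\mathcal L_X$ acts on $(J_\alpha)$ as a constant rotation. Thus $X$ is holomorphic for a complex structure on the axis of this rotation, and $X=0$. Now $\delta\theta=\pm d^\theta r$, so (b) gives $\delta m=0$ and $r=0$. Finally, a section $\eta\in\Omega^1(M)$ fixes $g$ and changes $b$ by an exact form. Hence $\delta t=0$ and $\delta b=0$.
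\end{proof}

The equations defining $\cH$ are not visibly preserved by the quaternions when $k\geq2$. We deduce that $\cH$ is preserved from a dimension count.

Since $D$ is an instanton, $Q=(V_-\otimes\C,D^{0,1})$ is a holomorphic bundle for each $J_\alpha$. It is the bundle $\ell^\perp/\ell$, where $\ell=V_+^{0,1}$, with Dolbeault operator induced by the bracket. The anchor filters it with graded pieces $T^*$, $\ad P\otimes\C$ and $T$ \cite{GRT,GG}. By (c), therefore,
\begin{equation}\label{eq:h1}
h^1(Q)\leq2n .
\end{equation}

\begin{lemma}\label{lem:quaternionic}
At a regular point, $TB\to\cH$ is an isomorphism. The space $\cH$ is preserved by each $J_\alpha$, and $h\mapsto[h^{0,1}]$ is a bijection $\cH\to H^1(Q)$.
\end{lemma}

\begin{proof}
As $\iota_\alpha$ is closed, any $\sigma\in\Gamma(V_-)$ and $h'\in\Omega^1(M,V_-)$ satisfy
\[
\int_M\la\sigma,d^Dh'\ra\wedge\iota_\alpha=-\int_M\la D\sigma\wedge h'\ra\wedge\iota_\alpha=\int_M\la D\sigma,J_\alpha h'\ra\,\mu .
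\]
Hence $(d^Dh')^\perp=0$ implies $D^*J_\alpha h'=0$.

Suppose that $h\in\cH\otimes\C$ has $h^{0,1}=D^{0,1}\sigma$. Then $h'=h-D\sigma$ has type $(1,0)$. Also $(d^Dh')^\perp=0$, because $D$ is an instanton. Since $J_\alpha h'=-ih'$, we get $D^*h'=0$. Therefore $D^*D\sigma=0$, so $\sigma=0$ and $h$ has type $(1,0)$.

Thus the kernel of $\cH\otimes\C\to H^1(Q)$ is the subspace $\cH^{1,0}$ of $(1,0)$-forms. This subspace meets its conjugate trivially, and \eqref{eq:h1} gives
\[
\dim_\R\cH\leq h^1(Q)+\dim_\C\cH^{1,0}\leq2n+\tfrac12\dim_\R\cH .
\]
So $\dim\cH\leq4n$. By Lemma~\ref{lem:injective}, equality holds throughout. In particular $\cH\otimes\C=\cH^{1,0}\oplus\overline{\cH^{1,0}}$, and the second summand maps isomorphically to $H^1(Q)$.
\end{proof}

On the regular set we may now regard $\bg$ as a symmetric tensor on $B$. This is the \emph{$L^2$ metric}. The action $h\mapsto J_\alpha h$ defines $\bg$-orthogonal almost complex structures $\bJ_\alpha$, which satisfy the quaternion relations. Put $\bo_\alpha=\bg(\bJ_\alpha\cdot,\cdot)$.

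\paragraph{The structure equation}
The constants $c_\alpha$ of Lemma~\ref{lem:harmonic} define three 1-forms on the regular set.

\begin{proposition}\label{prop:structure}
We have $dc_\alpha+2c_\beta\wedge c_\gamma=\frac1{2k}\bo_\alpha$.
\end{proposition}

\begin{proof}
On the parameter space of any family of solutions, consider the 1-form
\[
A_\alpha=\int_M\la s,\omega_\alpha\ra\,\mu=\int_M\tfrac12\sum_{i,j}(\omega_\alpha)_{ij}\la\delta e_i,e_j\ra\,\mu .
\]
By \eqref{eq:moment} and $|\omega_\alpha|^2=2k$, it equals $2kc_\alpha$ on the regular set. The coefficients $(\omega_\alpha)_{ij}$ are constant. For two variations $\delta=(h,s,\nu)$ and $\delta'=(h',s',\nu')$, differentiation therefore gives
\begin{equation}\label{eq:dA}
dA_\alpha(\delta,\delta')=\int_M\Big(\nu\la s',\omega_\alpha\ra-\nu'\la s,\omega_\alpha\ra
+\tr(ss'J_\alpha)-\sum_i\la h(e_i),h'(J_\alpha e_i)\ra\Big)\mu .
\end{equation}

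Enlarge the family to $B\times\R^2$ by applying the flows of two sections of $E$. The form $A_\alpha$ is invariant under automorphisms, and it vanishes on the variations of sections by \eqref{eq:moment}. On the enlarged family it is thus pulled back from $B$. It follows that we may evaluate \eqref{eq:dA} on the representatives of Lemma~\ref{lem:harmonic}.

For these, $\nu=\nu'=0$ and $\tr(ss'J_\alpha)=-4k(c_\beta c'_\gamma-c_\gamma c'_\beta)$. The last term integrates to $\bg(h,h'\circ J_\alpha)=\bo_\alpha(h,h')$. Hence $2k\,dc_\alpha=\bo_\alpha-4k\,c_\beta\wedge c_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Non-degeneracy and signature.} Fix $(p,m,b)$, and let $\cH_\infty$ be the space $\cH$ of the limiting data in \eqref{eq:limit}. It splits according to the summands of $TM\oplus\bigoplus_j\mathfrak{su}(\cE_j)$. The count in Lemma~\ref{lem:quaternionic} applies to each summand. It bounds the dimensions of the pieces by $4(b_2-2)$ and $2h^1(\End_0\cE_j)$, which add up to $4n$.

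By the uniform elliptic estimate, the $4n$-dimensional spaces $\cH$ subconverge, as $t\to\infty$, to subspaces of $\cH_\infty$ of the same dimension. So they converge to $\cH_\infty$, and all the bounds are equalities. The limit of $\bg$ is positive definite on the piece coming from $TM$. It is definite, with the sign of $\lambda_j$, on the piece coming from $\cE_j$. Thus $\bg$ is non-degenerate for large $t$, with the stated signature.

All the data are real analytic in $t$. By the analytic Fredholm theorem, the non-regular values of $t$ are discrete, and the coefficients of $\bg$ are meromorphic in $t$. Hence the regular points at which $\bg$ is non-degenerate form a dense open set.

\emph{Proof of (2).} Let $\mathcal Q\subset\End(TB)$ be the span of the $\bJ_\alpha$. Give it the connection
\[
\nabla^c\bJ_\alpha=2(c_\gamma\otimes\bJ_\beta-c_\beta\otimes\bJ_\gamma).
\]
Differentiating Proposition~\ref{prop:structure} gives $d\bo_\alpha=2(c_\gamma\wedge\bo_\beta-c_\beta\wedge\bo_\gamma)$. Near a given point, choose a quaternionic frame of $\mathcal Q$ whose $\nabla^c$-derivative vanishes at that point. The differentials of its three 2-forms then vanish at the point.

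Hitchin's lemma \cite[Lemma~6.8]{Hit} is pointwise, and holds in any signature: the Levi-Civita derivatives of a hyper-Hermitian triple are linear expressions in the differentials of its 2-forms. Hence $\nabla^{\bg}$ preserves $\mathcal Q$, and restricts to $\nabla^c$ on it. By Proposition~\ref{prop:structure}, the curvature of $\mathcal Q$ is $\frac1{2k}\sum_\alpha\bo_\alpha\otimes\ad\bJ_\alpha$.

On a quaternionic K\"ahler $4n$-manifold with $\Ric=\rho\,(n+2)\,\bg$, this curvature equals $-\frac\rho2\sum_\alpha\bo_\alpha\otimes\ad\bJ_\alpha$; see \cite[Chapter~14]{Bes}. (For $n=1$, this identity is the definition.) So the reduced scalar curvature $\rho$ equals $-1/k$.

\emph{Proof of (1).} For the hyper-Hull--Strominger system, this is Lemmas~\ref{lem:harmonic} and~\ref{lem:quaternionic}. Now consider a variation as a solution of the ordinary system for $J_1$, and use Remark~\ref{rem:HS}.

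The form $s^{0,2}$ is $\bar\partial$-closed, and the class of $\omega_2-i\omega_3$ spans $H^{0,2}$. So a section of $V_+$ and a constant rotation remove $s^{0,2}$. A section with $\xi^\flat=d_1f$ then makes $\la s,\omega_1\ra$ constant, and a further rotation removes this constant. Now $s\in\mathfrak{su}(2k)$, and we may choose the frames so that $s=0$.

Then $h^{0,1}$ defines a class in $H^1(Q)$. By Lemma~\ref{lem:quaternionic}, we can make this class vanish by subtracting a tangent vector of $B$, modulo symmetries. This leaves $h=D\sigma+J_1D\sigma'$, with real $\sigma$ and $\sigma'$. The first term is removed by a symmetry. Equation \eqref{eq:linear} for $a\in\Gamma(V_-)$ now reads $D^*D\sigma'=0$. Hence $h=0$, and $\nu=0$ by Lemma~\ref{lem:linear}.
\end{proof}

\section{Examples of Ricci-flat string algebroids}\label{sec:examples}

We first apply Theorem~\ref{thm:A} to the Hull--Strominger system and to torus bundles. We then construct solutions with full holonomy, and list some bundles to which Theorem~\ref{thm:B} applies.

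\subsection{The Hull--Strominger system}\label{subsec:HS}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The Ricci-flat metric $g_0$ in the class $\kappa$ is hyperk\"ahler, for a triple whose first member is the given complex structure \cite{Bea}. Let $\nabla$ be its Levi-Civita connection, and let $A$ be the Hermitian Yang--Mills connection on $V$. Then $\nabla$ is an instanton, and so is $A$, by Lemma~\ref{lem:instanton}.

Apply Theorem~\ref{thm:A} to $\theta=(\nabla,A)$, with the pairing $\frac{\alpha'}4(\tr_V-\tr_T)$ and with $g'=tg_0$ for large $t$. (If $\alpha'=0$, take $g=g_0$.) Since $dH=-dd^c\omega$, the Bianchi identity is the second equation. Instantons are Hermitian Yang--Mills for every hyper-Hermitian metric. Finally, $\|\Psi\|_\omega$ is a constant multiple of $(\vol_{g'}/\vol_g)^{1/2}=e^{-u}$. This gives the first equation and the balanced class.
\end{proof}

\begin{example}[Lines on a cubic fourfold]
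Let $M$ be the variety of lines on a general cubic fourfold, and let $\mathcal U$ be the tautological quotient bundle of rank four. It is slope-stable, with $\Delta(\mathcal U)=c_2(M)$ \cite{OG1}. Hence $V=\End_0\mathcal U$ is polystable, with $c_1(V)=0$ and $c_2(V)=c_2(M)$, and Theorem~\ref{thm:C} applies.
\end{example}

\begin{example}[Non-K\"ahler torus bundles]
Let $N\to M$ be a principal $T^4$-bundle over a compact hyperk\"ahler manifold, with a connection $(\eta^0,\dots,\eta^3)$ whose curvature is invariant and non-zero. As in \cite{GoP,Sw}, an HKT metric $g$ on $M$ induces one on the non-K\"ahler manifold $N$, with 2-forms
\[
\omega_\alpha+\eta^0\wedge\eta^\alpha+\eta^\beta\wedge\eta^\gamma .
\]
Its torsion is $H_g+\sum_a\eta^a\wedge d\eta^a$. Its Lee form is pulled back from $M$, because the $d\eta^a$ are primitive. Let $\theta$ be an instanton on $M$ with $[\la F_\theta\wedge F_\theta\ra_\fk]=\sum_a[d\eta^a]^2$. Theorem~\ref{thm:A}, applied to the group $K\times T^4$, gives a metric with
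\[
dH_g=\la F_\theta\wedge F_\theta\ra_\fk-\sum_ad\eta^a\wedge d\eta^a .
\]
The induced metric and the pull-back of $\theta$ form a solution on $N$.
\end{example}

\subsection{Solutions with holonomy \texorpdfstring{$\Sp(k)$}{Sp(k)}}\label{subsec:nahm}

We look for two instantons, on a manifold with holonomy $\Sp(k)$, whose Chern--Weil forms are cohomologous but distinct.

\paragraph{The base manifold}
Let $S$ be a K3 surface whose Picard group is generated by an ample class $\kappa$ with $\kappa^2=4k$. Give it the Ricci-flat metric in this class. Put $r=k+1$, and consider the Mukai vector $v=(r,\kappa,1)$, so that $v^2=2k-2$.

Every semistable sheaf with this vector is slope-stable, since $\kappa$ generates the Picard group. It is also locally free. Otherwise its double dual would be a stable sheaf whose Mukai vector has square at most $v^2-2r=-4$, which is impossible.

The moduli space $M$ of these bundles is deformation equivalent to the Hilbert scheme $S^{[k]}$ \cite{Yos}. It is also the moduli space of projectively anti-self-dual connections $E_x$, $x\in M$, with fixed determinant \cite{DK}. Its $L^2$ metric is hyperk\"ahler, with the quaternions acting on 1-forms on $S$ \cite{Itoh}. Thus $M$ is compact and simply connected, with holonomy $\Sp(k)$.

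Fix two distinct points $x_0,x_1\in M$.

\begin{lemma}\label{lem:irreducible}
The connection $E_{x_0}\oplus E_{x_1}$ is a smooth limit of irreducible projectively anti-self-dual connections $V_j$ with the same determinant.
\end{lemma}

\begin{proof}
We use the Kuranishi model \cite[\S4.2]{DK}. The identity component of the stabiliser is a circle. Since $\Lambda^+S$ is flat and trivial, the obstruction space is $\R^3$. The quadratic part of the Kuranishi map is the hyperk\"ahler moment map of the circle. The circle acts by scalars on the off-diagonal part of the deformation space, which has quaternionic dimension
\[
\dim\Ext^1(E_{x_0},E_{x_1})=v^2\geq2 .
\]
The moment map therefore has a non-zero zero $b$ in this part, and $b$ is a regular point. The implicit function theorem gives zeros $\varepsilon b+O(\varepsilon^2)$ of the Kuranishi map. Their stabilisers are finite, so they represent irreducible connections.
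\end{proof}

\paragraph{Nahm transforms}
Let $V$ be a projectively anti-self-dual connection with the same central curvature as the $E_x$. Then $\Hom(V,E_x)$ is anti-self-dual. Consider the operator
\[
\cD_x:\Omega^1(S,\Hom(V,E_x))\to\Omega^0(S,\Hom(V,E_x))^{\oplus4},\qquad
\cD_xb=(d^*J_ab)_{a=0,\dots,3},
\]
which is equivalent to $d^*\oplus d^+$. Anti-self-duality implies that $\cD_x\cD_x^*$ acts as $\nabla^*\nabla$ on each of the four summands. Wherever $\Hom(V,E_x)$ has no parallel section, this operator has an inverse $G_x$.

There the kernels $\widehat V_x=\ker\cD_x$ form a subbundle of the Hilbert bundle over $M$ associated with the gauge group. It inherits a unitary connection by orthogonal projection. Because of the centre of the gauge group, $\widehat V$ is defined only locally, but its projectivisation is global. This is the hyperk\"ahler Nahm transform, and the next lemma is known \cite{BJ}.

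\begin{lemma}\label{lem:nahm}
The connection on $\widehat V$ is an instanton.
\end{lemma}

\begin{proof}
Let $\Pi=1-\cD^*G\cD$, and let $\dot\cD_y$ be the derivative of $\cD$ along $y\in T_xM$. The curvature is
\[
F(y,y')=\Pi\big(\Theta(y,y')+\dot\cD_y^*G\dot\cD_{y'}-\dot\cD_{y'}^*G\dot\cD_y\big)\Pi .
\]
Here $\Theta(y,y')=\pm2(\nabla^*\nabla)^{-1}\sum_i[y_i,y'_i]$ is the curvature of the Hilbert bundle \cite[\S5.2]{DK}. It is unchanged when a unit quaternion $L$ acts on $y$ and $y'$.

Moreover, $\dot\cD_y^*f=\sum_a(J_a^{-1}y)f_a$. Replacing $y$ by $Ly$ composes this operator with a constant orthogonal matrix acting on $(f_0,\dots,f_3)$. Such a matrix commutes with $G$. Hence $F(Ly,Ly')=F(y,y')$.
\end{proof}

\begin{lemma}\label{lem:blowup}
The trace-free curvature of $\widehat{E_{x_0}}$, defined on $M\setminus\{x_0\}$, is unbounded near $x_0$.
\end{lemma}

\begin{proof}
Use a chart $y\in T_{x_0}M$ in which the connections are $E_{x_0}+y+O(|y|^2)$. At $y=0$, the operator $\cD_0$ has kernel $T_{x_0}M\otimes\C$ and cokernel $\C^4\cdot\mathrm{Id}$. By the formula for $\dot\cD_y^*$, the map from the kernel to the cokernel induced by $\dot\cD_y$ is surjective for $y\neq0$. Its kernel is $(\HH y)^\perp\otimes\C$.

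Let $y$ range over a neighbourhood of the unit sphere, and divide the cokernel component of $\cD_{\varepsilon y}$ by $\varepsilon$. This does not change the kernel. The resulting operators depend smoothly on $(\varepsilon,y)$ and are surjective, up to and including $\varepsilon=0$. So the subbundles $y\mapsto\ker\cD_{\varepsilon y}$ converge smoothly to $y\mapsto(\HH y)^\perp\otimes\C$. The connection form of the Hilbert bundle, pulled back by $y\mapsto\varepsilon y$, is $O(\varepsilon)$.

Hence $\varepsilon^2F|_{\varepsilon y}$ converges to the curvature of the subbundle $(\HH y)^\perp\subset\HH^k$. This curvature is real, hence trace-free. On $w,w'\perp\HH y$, it is a non-zero multiple of $\sum_aJ_aw\wedge J_aw'$. For $w'=J_1w$, the sum equals $2(w\wedge J_1w-J_2w\wedge J_3w)$. Since $k\geq2$, we can take $w\neq0$, so the limit is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
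The connections $V_j$ of Lemma~\ref{lem:irreducible} are irreducible of rank $2r$, so they admit no non-zero parallel map to any $E_x$. By Lemma~\ref{lem:nahm}, their transforms define $\PU(8k-8)$-instantons on the whole of $M$. Let $F_j$ be their curvatures. By the index theorem for families, the class of $\tr F_j\wedge F_j$ is independent of $j$.

Suppose that the forms $\tr F_j\wedge F_j$ were all equal. Wedging with $\omega_1^{2k-2}$ shows that the functions $|F_j|$ would all be equal, hence uniformly bounded. On $M\setminus\{x_0,x_1\}$, however, $F_j$ converges to the trace-free curvature of $\widehat{E_{x_0}}\oplus\widehat{E_{x_1}}$. This contradicts Lemma~\ref{lem:blowup}.

There are therefore $i$ and $j$ such that $\tr F_i\wedge F_i-\tr F_j\wedge F_j$ is exact and non-zero. Let $\theta$ be the product of these two instantons. Its gauge group is $K=\PU(8k-8)\times\PU(8k-8)$, and we take the difference of the trace forms as the pairing. Theorem~\ref{thm:A} gives solutions $g_t$ with $dH\neq0$. By Proposition~\ref{prop:holonomy}, they have holonomy $\Sp(k)$ for large $t$.
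\end{proof}

\subsection{Explicit moduli spaces}

Manifolds of $\mathrm{K3}^{[k]}$-type have $b_2=23$ and $b_3=0$. They carry many bundles which satisfy the hypotheses of Theorem~\ref{thm:B}.

\begin{example}[Riemannian moduli spaces]
The tangent bundle of a manifold of $\mathrm{K3}^{[2]}$-type is stable, and it is rigid by a result of Gavran; see the introduction of \cite{OG2}. For $a\geq2$, O'Grady \cite{OG3} constructs slope-stable bundles $\cE$ on suitable Hilbert squares, with $\Delta(\cE)$ a positive multiple of $c_2(M)$ and a smooth deformation space of dimension $2a^2+2$.

Take $\cE_1=T$ and $\cE_2=\cE$, with $\lambda_1<0<\lambda_2$. These are the signs of the Hull--Strominger system. At large volume, Theorem~\ref{thm:B} gives a positive definite quaternionic K\"ahler metric of negative scalar curvature, in real dimension $4(a^2+22)$.
\end{example}

\begin{example}[Higher dimensions]
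Smooth components of moduli spaces of slope-stable bundles, with discriminant proportional to $c_2(M)$, are constructed on manifolds of $\mathrm{K3}^{[k]}$-type in \cite{BBMVZ}. Take two members of such a component of complex dimension $2e$, with $\lambda_1=-\lambda_2$. At large volume, the moduli metric is quaternionic K\"ahler of signature $(84+4e,4e)$.
\end{example}

\phantomsection
\section*{Afterword}
\addcontentsline{toc}{section}{Afterword}

Our existence results concern hyperk\"ahler manifolds and torus bundles over them. The Bianchi identity is linear on every hypercomplex manifold, but Lemma~\ref{lem:ddc} uses the K\"ahler identities. It would be interesting to identify the obstruction to solving it on a general compact HKT manifold, and to find a non-K\"ahler solution with holonomy $\Sp(k)$.

Theorem~\ref{thm:B} leaves open the structure of the moduli space at obstructed or reducible instantons. It is also natural to ask how the quaternionic K\"ahler metric behaves at the least value of $t$, where $tg_0+\Hess\varphi$ ceases to be positive.

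\phantomsection
\end{document}
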